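\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\As}{\mathsf{A}_{1,0}}
\newcommand{\sh}{\mathsf{K}}
\newcommand{\ew}{\varnothing}
\newcommand{\sha}{\mathbin{{\sqcup}\mkern-3mu{\sqcup}}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Free zinbiel sub-algebras and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

A word in the letters $0$ and $1$ is called convergent when its first
letter is $1$ and its last letter is $0$. Such words encode the
multiple zeta values, and their span $\As$ is a zinbiel algebra for
the half-shuffle product.

In \cite{chapoton}, Chapoton considered the zinbiel sub-algebra
$C_{u,v}$ of $\As$ generated by $(10)$ and $u(100)+v(110)$. His main
theorem says that $C_{u,v}$ is free whenever $(u,v) \neq (0,0)$. It
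therefore has the graded dimensions found by Brown \cite{brown} for
motivic multiple zeta values, and Chapoton conjectured that it is a
model of their algebra for generic parameters.

The proof of freeness in \cite{chapoton} first reduces to the
parameters $(1,0)$ and $(0,1)$. In each case, a matrix counting certain
shuffles is then shown to be triangular, by following the positions of
the individual letters. For $(0,1)$, this takes a delicate induction
with two alternative hypotheses.

\medskip

This note gives a proof in a few lines, for all parameters at
once. One takes a shortest relation and erases from the front of its
words the letter $1$, then $0$, then $0$ again. The three resulting
equations show that the relation was trivial. The only tool is the
Leibniz rule for erasing a first letter. There is no distinction of
cases, no ordering of words and no counting of shuffles.

The proof ends with Theorem~\ref{main}. What comes after it is a
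complement, which answers the freeness questions asked in
\cite[\S 3.3 and \S 5]{chapoton}. The conjectures on motivic multiple
zeta values are not addressed.

We know of no earlier proof for all parameters besides Chapoton's, but
several results are close. The case $(1,0)$ can be read from
Nakamura's basis of demi-shuffle polynomials
\cite[Theorem 2.4 and Note 4.6]{nakamura}. Bachmann
\cite[Proposition 4.1]{bachmann} proved freeness for a different pair
of generators of degrees $2$ and $3$, by finding the lexicographically
largest word in each of their iterated products. Other free
sub-algebras were exhibited by Naurazbekova \cite{naurazbekova}. None
of these results is used below.

The ingredients of our argument are classical. Differentiating a
minimal relation is a standard way to prove that iterated integrals are
independent, see \cite{ddms} or \cite[Lemma 3.3.5]{panzer}. Our use of
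the letter $0$ is suggested by the fact that the shuffle algebra is a
polynomial ring in one letter over the span of the words not beginning
with it. This fact underlies shuffle regularization \cite{ikz}, and is
applied to half-shuffles in \cite[\S 5]{salvi}.

\section{Zinbiel algebras}

Let $k$ be a field of characteristic zero and let $S$ be an
alphabet. Let $W$ be the $k$-vector space whose basis is the set of all
words in $S$, including the empty word $\ew$. Explicit words are put
between parentheses, so that $(0)$ is a word and $0$ is the zero
vector.

The shuffle product $\sha$ is the commutative and associative product
on $W$ with unit $\ew$ such that
\begin{equation}
  \label{shuffle}
  ax \sha by = a(x \sha by) + b(ax \sha y)
\end{equation}
for letters $a,b$ and words $x,y$. The half-shuffle product is given by
\begin{equation}
  \label{half}
  ax \prec y = a(x \sha y).
\end{equation}
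Here $x$ and $y$ may be empty; in particular $ax \prec \ew = ax$.

Recall that zinbiel algebras are defined by the identity
\begin{equation*}
  (x \prec y) \prec z = x \prec (y \prec z + z \prec y),
\end{equation*}
and that the non-empty words, with the product \eqref{half}, form a
basis of the free zinbiel algebra $A$ on $S$
\cite[Proposition 1.8]{loday}.

Given a family $(z_i)_{i \in I}$ in $A$, let us define $\sh(w)$ for
every word $w$ in the alphabet $I$ by
\begin{equation}
  \label{defK}
  \sh(\ew) = \ew \quad\text{and}\quad \sh(iw) = z_i \prec \sh(w).
\end{equation}
Since $iw = i \prec w$, the restriction of $\sh$ to non-empty words is
the morphism $i \mapsto z_i$ from the free zinbiel algebra on $I$ to
$A$. So the $z_i$ freely generate a zinbiel sub-algebra as soon as the
elements $\sh(w)$ are linearly independent.

\section{Erasing the first letter}

For a letter $a$, let $\partial_a$ be the linear map on $W$ that sends
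$ax$ to $x$ and kills all words that do not begin with $a$, including
$\ew$. The definitions \eqref{shuffle} and \eqref{half} say that
\begin{align}
  \label{leibniz}
  \partial_a(x \sha y) &= (\partial_a x) \sha y + x \sha (\partial_a y)
  && (x, y \in W),\\
  \label{dhalf}
  \partial_a(x \prec y) &= (\partial_a x) \sha y
  && (x \in A,\ y \in W).
\end{align}

The next fact is well known, for instance from \cite{radford}. To be
self-contained, let us deduce it from the Leibniz rule \eqref{leibniz}.

\begin{lemma}
  \label{domain}
  If $x$ and $y$ are non-zero elements of $W$, then $x \sha y \neq 0$.
\end{lemma}

\begin{proof}
  We use induction on the length of the longest word in $x$. If $x$ is
  a multiple of $\ew$, the claim is clear. Otherwise
  $\partial_a x \neq 0$ for some letter $a$. Let $m \geq 1$ and
  $n \geq 0$ be maximal such that $\partial_a^m x \neq 0$ and
  $\partial_a^n y \neq 0$. By \eqref{leibniz},
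  \begin{equation*}
    \partial_a^{m+n}(x \sha y)
    = \binom{m+n}{m}\, (\partial_a^m x) \sha (\partial_a^n y),
  \end{equation*}
  and this is not zero by the induction hypothesis.
\end{proof}

\section{Free sub-algebras}

Let us now take $S = \{0,1\}$. For $u,v$ in $k$, let $C_{u,v}$ be the
zinbiel sub-algebra generated by
\begin{equation*}
  z_2 = (10) \quad\text{and}\quad z_3 = u\,(100) + v\,(110).
\end{equation*}

\begin{thm}[{\cite[Theorem 1]{chapoton}}]
  \label{main}
  If $(u,v) \neq (0,0)$, then $C_{u,v}$ is the free zinbiel algebra on
  $z_2$ and $z_3$.
\end{thm}

\begin{proof}
  Suppose that there is a non-trivial relation
  $\sum_w c_w \sh(w) = 0$, where $w$ runs over words in $\{2,3\}$.
  Choose it so that the longest $w$ with $c_w \neq 0$ is as short as
  possible.

  For $w \neq \ew$, every word in $\sh(w)$ begins with $1$, by
  \eqref{half} and \eqref{defK}. Hence $c_\ew = 0$, and $\partial_0$
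  kills every $\sh(w)$. Sorting the words $w$ by their first letter,
  the relation becomes
  \begin{equation*}
    z_2 \prec p + z_3 \prec q = 0,
    \quad\text{where}\quad
    p = \sum_w c_{2w} \sh(w), \quad q = \sum_w c_{3w} \sh(w).
  \end{equation*}
  Let us apply $\partial_1$, then $\partial_0$, then $\partial_0$
  again. Using \eqref{dhalf}, then \eqref{leibniz} and
  $\partial_0 p = \partial_0 q = 0$, one gets successively
  \begin{align}
    (0) \sha p + \bigl(u\,(00) + v\,(10)\bigr) \sha q &= 0, \label{e1}\\
    p + (0) \sha uq &= 0, \label{e2}\\
    uq &= 0. \label{e3}
  \end{align}
  Equations \eqref{e3} and \eqref{e2} give $p = 0$. As
  $u\,(00) + v\,(10) \neq 0$, equation \eqref{e1} and
  Lemma~\ref{domain} then give $q = 0$. At least one of the relations
  $p = 0$ and $q = 0$ is non-trivial, and it is shorter than the chosen
  one. This is a contradiction.
\end{proof}

\subsection{Remarks on coefficients}

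The field $k$ can be $\QQ$, a number field or a field of rational
functions, so the parameters may be rational, algebraic or
formal. Elements independent over $k$ are also independent over $\QQ$
and over $\ZZ$. Thus freeness holds over these two rings, and Theorems
2 and 3 of \cite{chapoton}, which concern the parameters $(1,0)$ and
$(0,1)$, are included.

When $u$ is invertible, \eqref{e3} gives $q = 0$ directly. The lemma is
then superfluous, and the proof is valid over any commutative ring. For
$u = 0$, some hypothesis on the characteristic is needed: for example
\begin{equation*}
  (110) \prec (10) = 2\,(11010) + 4\,(11100)
\end{equation*}
vanishes modulo $2$.

\subsection{Larger sub-algebras}

Chapoton asked in \cite[\S 3.3]{chapoton} whether the following sets of
convergent words generate free zinbiel algebras:
\begin{itemize}
\item[(A)] $(10)$, $(100)$ and $(110)$;
\item[(B)] all $(10^\ell)$ with $\ell \geq 1$, where $0^\ell$ stands
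  for $\ell$ letters $0$;
\item[(C)] the set (B) together with $(110)$;
\item[(D)] all convergent words that begin with $10$;
\item[(E)] the set (D) together with $(110)$.
\end{itemize}
The same argument settles the first three. Case (B) also follows from
\cite{nakamura}.

\begin{thm}
  Each of the sets {\rm (A)}, {\rm (B)}, {\rm (C)} freely generates a
  zinbiel sub-algebra of $\As$.
\end{thm}

\begin{proof}
  It suffices to consider (C), which contains the two other sets. As in
  the proof of Theorem~\ref{main}, a shortest relation has the form
  \begin{equation*}
    (110) \prec q + \sum_{\ell=1}^m (10^\ell) \prec p_\ell = 0,
  \end{equation*}
  where $q$ and the $p_\ell$ are killed by $\partial_0$, and one has to
  show that they all vanish. Applying $\partial_1$ gives
  \begin{equation*}
    (10) \sha q + \sum_{\ell=1}^m (0^\ell) \sha p_\ell = 0.
  \end{equation*}
  Applying $\partial_0^\ell$ to this equation for $\ell = m, \dots, 1$
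  gives in turn $p_m = 0$, \dots, $p_1 = 0$. Then $q = 0$ by
  Lemma~\ref{domain}.
\end{proof}

For the last two sets, the answer is negative.

\begin{thm}
  The zinbiel algebras generated by {\rm (D)} and by {\rm (E)} are not
  free on any set of generators.
\end{thm}

\begin{proof}
  Let $L$ be one of these algebras. From
  \begin{equation*}
    (10) \prec (10) = (1010) + 2\,(1100), \qquad
    (10) \prec (100) = (10100) + 3\,(11000),
  \end{equation*}
  one sees that $L$ contains $(1100)$ and $(11000)$. By \eqref{half},
  it therefore contains a relation of the kind noticed in
  \cite[\S 2]{chapoton}, namely
  \begin{equation}
    \label{rel}
    (1100) \prec (1000) = (11000) \prec (100).
  \end{equation}

  Let $L^2$ be the span of all products in $L$, and let $[x]$ be the
  class of $x$ in $Q = L/L^2$. The space $Q$ is graded by the length of
  words in $\{0,1\}$. In degree $4$, the space $L^2$ is spanned by
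  $(10) \prec (10)$, so that $[1100]$ and $[1000]$ are not zero.

  Assume that $L$ is free on a set $X$. Then $X$ gives a basis of $Q$,
  and the two-letter words in $X$ give a basis of $Q \otimes Q$. When a
  product $x \prec y$ is expanded into words in $X$, its two-letter
  part is $[x] \otimes [y]$. So \eqref{rel} implies
  \begin{equation*}
    [1100] \otimes [1000] = [11000] \otimes [100].
  \end{equation*}
  This is impossible, as the left side is a non-zero element of
  $Q_4 \otimes Q_4$ and the right side lies in $Q_5 \otimes Q_3$.
\end{proof}

\section{A variant for alternating multiple zeta values}

For the alphabet $S = \{-1,0,1\}$, it is asked in
\cite[\S 5]{chapoton} whether the one-letter word $(-1)$ and the word
$(10)$ freely generate a zinbiel algebra. They do. Indeed, a shortest
relation would read
\begin{equation*}
  (-1) \prec p + (10) \prec q = 0.
\end{equation*}
Applying $\partial_{-1}$ gives $p = 0$. Applying $\partial_1$ instead
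gives $(0) \sha q = 0$, hence $q = 0$ by Lemma~\ref{domain}. One
concludes as for Theorem~\ref{main}.

\end{document}
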